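\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Bounding the number of odd paths in planar graphs\\ via a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $N_{\mathcal{P}}(n,P_{2m+1})$ for the largest number of paths on $2m+1$ vertices that a planar graph on $n$ vertices can contain. Cohen Antonir and Shapira proved that this number is $O(m^{-m}n^{m+1})$ for large $n$, and Liu and Wu recently obtained the sharp bound
\[
N_{\mathcal{P}}(n,P_{2m+1})\leq (4m^{-m}+o(1))n^{m+1}\;.
\]
We give a self-contained proof of the sharp bound in about a page. It involves no weighted optimization problem, no induction and no orientation theorem. Instead, the AM-GM inequality shows that a single random walk traces every path, with few exceptions, with probability at least $m^m/(4n^{m+1})$.
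\end{abstract}

\section{Introduction}

How many copies of a fixed graph $H$ can a planar graph on $n$ vertices contain? The answer is denoted by $N_{\mathcal{P}}(n,H)$, where copies are unlabeled and need not be induced. The question goes back to Hakimi and Schmeichel \cite{HS}, who studied cycles, and to Alon and Caro \cite{AC}, who studied complete bipartite graphs. Huynh, Joret and Wood \cite{HJW} found the order of growth of $N_{\mathcal{P}}(n,H)$ for every $H$, which leaves the problem of finding the leading coefficient.

We consider the case of $P_{2m+1}$, the path on $2m+1$ vertices. Ghosh, Gy\H{o}ri, Martin, Paulos, Salia, Xiao and Zamora \cite{Ghosh} conjectured that for every fixed $m\geq 2$,
\begin{equation}\label{eq:conj}
N_{\mathcal{P}}(n,P_{2m+1})=4m^{-m}n^{m+1}+O(n^m)\;.
\end{equation}
Their lower bound comes from blowing up alternate vertices of a $2m$-cycle into independent sets of size about $n/m$. Cox and Martin \cite{CM} reduced the determination of the leading coefficient to an optimization problem over weighted graphs. By estimating its value, Cohen Antonir and Shapira \cite{CS} found an absolute constant $C$, namely $C=10^4$, such that
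\begin{equation}\label{eq:CS}
N_{\mathcal{P}}(n,P_{2m+1})\leq Cm^{-m}n^{m+1}
\end{equation}
whenever $m\geq 2$ and $n$ is large in terms of $m$. Liu and Wu \cite{LW} then proved \eqref{eq:conj} in full.

The purpose of this paper is to give a simpler proof of \eqref{eq:CS}. The proof yields the optimal leading coefficient, in the following explicit form.

\begin{theorem}\label{thm:main}
For all $m\geq 2$ and $n\geq 1$,
\[
N_{\mathcal{P}}(n,P_{2m+1})\leq 4m^{-m}n^{m+1}+m(6n)^{m+2/3}\;.
\]
In particular, for any $C>4$, inequality \eqref{eq:CS} holds for every fixed $m\geq 2$ and all large enough $n$.
\end{theorem}

The proof uses only two properties of an $n$ vertex planar graph: its degrees sum to at most $6n$, and it contains no $K_{3,3}$.

\subsection{Related work and paper overview}

Both earlier proofs of \eqref{eq:CS} reduce the problem to an inequality for weighted graphs, and then prove that inequality. In \cite{CS} the reduction is that of Cox and Martin, and the inequality is obtained by weight shifting and the Karush--Kuhn--Tucker conditions. The proof of Liu and Wu \cite{LW} is the simplest we know of, and the closest to ours. For the reduction, they verify the hypothesis of Hakimi's orientation theorem \cite{Hak} in the bipartite double cover of the graph, and classify the lifted paths by their sets of sources. For the inequality, they bound the weight of rooted paths by induction, rescale the weights to account for the degree of the root, apply the result to an auxiliary graph, and maximize a function of one variable.

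Here we work in the given graph throughout. In place of the orientation, every vertex simply picks its two neighbors of largest degree. In place of the weighted inequalities, we compute the probability that a random walk follows one given path.

Several ingredients come from earlier work. Allowing each vertex two distinguished neighbors, halving the degree of the first vertex, and averaging a path with its reversal all have counterparts in \cite{LW}. Applying AM-GM to the disjoint sets of options met along a path is the idea behind the rooted path bounds of \cite{CS} and of Lv, Gy\H{o}ri, He, Salia, Tompkins and Zhu \cite{Lv}. Cox and Martin \cite{CM} used the absence of $K_{3,3}$ to discard vertices with three neighbors of large degree. Ordering vertices by degree is a standard tool in subgraph counting, see Chiba and Nishizeki \cite{CN}. Counting paths through the probability of generating them goes back to Rosenbluth and Rosenbluth \cite{RR} and Knuth \cite{Knuth}.

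In Section \ref{sec:good} we define good paths and count them with the random walk. In Section \ref{sec:main} we show that few paths are not good, which proves Theorem \ref{thm:main}. We end that section with one more paragraph that improves the error term to $O(n^m)$, and so recovers the full upper bound in \eqref{eq:conj}.

\section{A restricted family of paths}\label{sec:good}

This section accounts for the main term of Theorem \ref{thm:main}. From now on $m\geq 2$, and $G$ is a planar graph whose vertices $u_1,\ldots,u_n$ are listed so that their degrees satisfy $d(u_1)\geq \cdots\geq d(u_n)$. We write a copy of $P_{2m+1}$ in $G$ as
\[
x_0\,v_1\,x_1\,v_2\cdots x_{m-1}\,v_m\,x_m\;.
\]
This can be done in two ways, one for each direction.

\begin{definition}\label{def:good}
Every vertex \emph{picks} its first two neighbors in the list $u_1,\ldots,u_n$, or all of its neighbors if it has fewer than two. Let $A(v)$ be the set of neighbors of $v$ that pick $v$, and let $B(v)$ be the set of neighbors of $v$ that do not. A copy of $P_{2m+1}$ is \emph{good} if $x_{i-1},x_i\in A(v_i)$ for all $1\leq i\leq m$, and \emph{bad} otherwise.
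\end{definition}

Whether a copy is good does not depend on the direction in which it is written.

\begin{lemma}\label{lem:good}
There are at most $4m^{-m}n^{m+1}$ good copies of $P_{2m+1}$ in $G$.
\end{lemma}

\begin{proof}
Generate a random walk $x_0v_1x_1\cdots v_mx_m$ as follows, giving up if some step is impossible.
\begin{enumerate}
\item Choose $(x_0,v_1)$ uniformly among all pairs in which $x_0$ picks $v_1$. There are at most $2n$ such pairs.
\item For $i=1,\ldots,m-1$, choose $x_i$ uniformly from
\[
A_i=A(v_i)\setminus\bigcup_{j<i}A(v_j)\;,
\]
and let $v_{i+1}$ be the vertex other than $v_i$ that $x_i$ picks.
\item Choose $x_m$ uniformly from $A(v_m)$.
\end{enumerate}

Now fix a good copy $x_0v_1x_1\cdots v_mx_m$, and put $a=|A(v_1)|=|A_1|$ and $b=|A(v_m)|$. For $1\leq i\leq m-1$, the vertex $x_i$ picks $v_i$ and $v_{i+1}$, and hence no other vertex. So $x_i\in A_i$, and choosing $x_i$ takes the walk to $v_{i+1}$. The walk therefore equals our sequence with probability at least
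\begin{equation}\label{eq:prob}
\frac{1}{2n\cdot|A_1|\cdots|A_{m-1}|\cdot b}\;.
\end{equation}
The sets $A_i$ are disjoint, so the $m$ numbers $a/2,\,a/2,\,|A_2|,\ldots,|A_{m-1}|$ sum to at most $n$. By the AM-GM inequality,
\[
a\cdot|A_1|\cdots|A_{m-1}|\leq 4(n/m)^m\;.
\]
Thus \eqref{eq:prob} is at least $\frac{a}{b}\cdot\frac{m^m}{8n^{m+1}}$. Reversing the sequence exchanges $a$ and $b$, so the walk traces our copy, in one direction or the other, with probability at least
\[
\left(\frac ab+\frac ba\right)\frac{m^m}{8n^{m+1}}\geq \frac{m^m}{4n^{m+1}}\;.
\]
These events are disjoint for different copies, and the lemma follows.
\end{proof}

\section{Proving the main theorem}\label{sec:main}

It remains to count the bad copies.

\begin{lemma}\label{lem:bad}
There are at most $m(6n)^{m+2/3}$ bad copies of $P_{2m+1}$ in $G$.
\end{lemma}

The theorem is immediate from the two lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
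Add the bounds of Lemmas \ref{lem:good} and \ref{lem:bad}. For fixed $m$ the second bound is $o(n^{m+1})$, so it is at most $(C-4)m^{-m}n^{m+1}$ once $n$ is large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bad}]
Consider a vertex $v=u_r$. The degrees are non-increasing and sum to at most $6n$, so $|B(v)|\leq d(v)\leq 6n/r$. Also, each vertex of $B(v)$ picks two of $u_1,\ldots,u_{r-1}$. No three of them pick the same pair, since together with that pair and $v$ they would form a $K_{3,3}$. Hence $|B(v)|\leq 2\binom{r-1}{2}\leq r^2$, and so
\[
|B(v)|\leq \min\{6n/r,\;r^2\}\leq (6n)^{2/3}\;.
\]

Every bad copy can be written in a direction in which $x_i\in B(v_i)$ for some $1\leq i\leq m$. It is then determined by $i$, by the $m$ ordered edges
\begin{equation}\label{eq:edges}
(x_0,v_1),\ldots,(x_{i-1},v_i),\quad (v_{i+1},x_{i+1}),\ldots,(v_m,x_m)\;,
\end{equation}
and by $x_i$. There are $m$ choices for $i$, at most $6n$ for each ordered edge, and then at most $(6n)^{2/3}$ for $x_i\in B(v_i)$.
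\end{proof}

The proof of Theorem \ref{thm:main} is now complete. To obtain also the error term of Liu and Wu \cite{LW}, it is enough to bound $|B(v)|$ on average instead of for each $v$.

\begin{claim}\label{claim:sharp}
There are at most $8m(6n)^m$ bad copies of $P_{2m+1}$ in $G$. Consequently,
\[
N_{\mathcal{P}}(n,P_{2m+1})\leq 4m^{-m}n^{m+1}+8m(6n)^m\;.
\]
\end{claim}

\begin{proof}
For an integer $t\geq 1$ let $U_t=\{v:d(v)\geq t\}$, which is an initial segment of $u_1,\ldots,u_n$. A vertex with $k$ neighbors in $U_t$ picks $\min\{k,2\}$ of them, so it contributes $\max\{k-2,0\}$ to $\sum_{v\in U_t}|B(v)|$. The vertices of $U_t$ contribute at most $6|U_t|$ in total, as $G[U_t]$ is planar. The remaining contribution comes from the set $X$ of vertices outside $U_t$ with at least three neighbors in $U_t$. It equals $e(X,U_t)-2|X|$, where $e(X,U_t)$ is the number of edges between the two sets. This is at most $2|U_t|$, because a bipartite planar graph has at most twice as many edges as vertices. Therefore
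\[
\sum_v d(v)|B(v)|=\sum_{t\geq 1}\sum_{v\in U_t}|B(v)|\leq 8\sum_{t\geq 1}|U_t|=8\sum_v d(v)\leq 48n\;.
\]
In the proof of Lemma \ref{lem:bad} there are thus at most $48n$ choices for the triple $(x_{i-1},v_i,x_i)$. Choosing $i$ and the other $m-1$ edges in \eqref{eq:edges} as before, we get at most $m\cdot 48n\cdot(6n)^{m-1}=8m(6n)^m$ bad copies. Adding the bound of Lemma \ref{lem:good} gives the second assertion.
\end{proof}

\end{document}
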